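\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\met}{\mathrm{met}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title{Brauer and Descent Obstructions on Open Covers Using Few Primes}
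\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Corwin and Schlank showed that a variety over a totally real or imaginary quadratic field has a Zariski open cover on whose members finite abelian descent cuts out the rational points. We prove this over every number field, and we show that the local points at most primes can be discarded. For abelian descent, and for the Brauer--Manin obstruction, the primes congruent to $a$ modulo $N$ suffice if and only if $a\equiv 1$ and there is a primitive root modulo $N$. For metabelian descent, the primes that split completely in any given number field suffice. In each positive result, the $\ell$-primary part of the obstruction for a single prime $\ell$ already decides whether there is a rational point.

\tableofcontents

\part{Introduction and Setup}

\section{Introduction}

A variety $X$ over a number field $k$ can have points over every completion of $k$ and none over $k$. Manin \cite{Man} accounted for many such examples by means of a set $X(\A_k)^{\Br}$ lying between $X(k)$ and the set $X(\A_k)$ of adelic points. Skorobogatov \cite{Sko} refined this set using finite \'etale covers, and Poonen \cite{Poo} constructed a threefold without rational points for which even the refined set is nonempty.

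Corwin and Schlank \cite{CS} then proposed to apply the known obstructions to the members of a Zariski open cover. Their main theorem \cite[Theorem 3.3]{CS} concerns a field $k$ that is totally real or imaginary quadratic. It gives a finite open cover $X=\bigcup U_i$ such that an adelic point of $U_i$ surviving finite abelian descent agrees with a rational point at all finite places. They conjectured the same for every number field \cite[Conjecture 3.4]{CS}, and they deduced a version with non-abelian descent from Grothendieck's section conjecture. The recent extension to zero-cycles in \cite{BGNSST} also assumes the section conjecture.

These results start from a local point at every place of $k$. One may therefore ask how many of the places are needed. Suppose that we are given local points only above a set $P$ of primes, and that descent is tested only there. For which $P$ can we still recognize the rational points on a suitable open cover?

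In this paper we show that $P$ can have arbitrarily small density, over every number field. Taking $P$ to be the set of all primes gives \cite[Conjecture 3.4]{CS} as a special case. Here is a sample consequence.

\begin{cor}[of Theorem \ref{thm:ab}]\label{cor:intro}
Let $k$ be a number field, $q$ an odd prime, and $\ell$ a prime congruent to $1$ modulo $q$. If $X$ is a $k$-variety with $X(k)=\emptyset$, then there are a finite open cover $X=\bigcup U_i$ and subgroups $B_i\subseteq\Br(U_i)$ such that:
\begin{enumerate}
\item $U_i(\A_k)^{B_i}=\emptyset$;
\item $B_i$ is isomorphic to a finite power of $\Q_\ell/\Z_\ell$;
\item the classes in $B_i$ vanish over $k_v$ unless $v$ lies above a prime $p\equiv 1\pmod q$.
\end{enumerate}
\end{cor}

The general statements are collected in Section \ref{sec:results}. We call $P$ \emph{sufficient} for an obstruction if open covers of the kind described above exist for all varieties (Definition \ref{defn:sufficient}).

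Part \ref{part:main} proves the positive results. Abelian descent and the Brauer group handle the sets $P$ attached to totally odd Artin representations. One further step in the derived series removes this restriction:

\begin{thm}[Theorem \ref{thm:met}]
Suppose that $P$ contains all but finitely many of the primes that split completely in some number field. Then $P$ is sufficient for finite metabelian descent over every number field.
\end{thm}

Part \ref{part:converse} proves a converse for the abelian obstructions. It shows that the non-abelian step is necessary, and that no set of density zero is sufficient for abelian descent or for the Brauer group. Part \ref{part:examples} combines the two directions. We obtain an exact criterion for Chebotarev sets that avoid complex conjugation, and a complete answer for arithmetic progressions:

\begin{thm}[Theorem \ref{thm:progressions}]
Let $k$ be a number field and let $a$ be prime to $N$. The set of primes $p\equiv a\pmod N$ is sufficient over $k$ for finite abelian descent if and only if $a\equiv 1\pmod N$ and $(\Z/N)^\times$ is cyclic. The same holds for the Brauer--Manin obstruction.
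\end{thm}

The closest earlier results, besides \cite{CS}, are those of Stix \cite[Theorems A and C]{Sti} and Liu and Xu \cite{LX}. Over number fields, all three papers map to a torus over $k$ whose rational points are discrete in its finite adelic points, and this is the source of their restrictions on $k$. We use the same discreteness, after taking norms from $k$ down to $\Q$. Brauer--Manin conditions that ignore finitely many places were studied by Harari and Voloch \cite{HV}, and the $\ell$-primary obstruction on projective curves by Creutz, Viray and Voloch \cite{CVV}. Rapinchuk and Tralle \cite{RT}, following Prasad and Rapinchuk \cite{PR}, study approximation in tori when infinitely many places are ignored, and observe that non-split tori meet additional obstructions. Our Lemma \ref{lemma:exponent} is close to their results. We also borrow a Galois argument of Beukers and Smyth \cite{BS}, the weight argument of Nakamura \cite{Nak}, and a compactness argument of Harari and Stix \cite{HS}.

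\subsection{Notation and Conventions}

Throughout, $k$ is a number field of degree $n$, and a variety is a separated scheme of finite type over a field. We write $G_K$ for the absolute Galois group of $K$ and $\Br(X)$ for $H^2_{\text{\'et}}(X,\mathbb{G}_m)$. Tensor products of $\Q$-algebras are taken over $\Q$. Density means Dirichlet density.

The letter $P$ always denotes a nonempty set of rational primes. We write $v\mid P$ if the place $v$ lies above a prime of $P$, so that archimedean places satisfy $v\nmid P$. For a finite product $K$ of number fields, we put $K_p=K\otimes\Q_p$ and let $\A_{K,P}$ be the restricted product of the $K_p$ for $p\in P$. For $\ell\in P$, the projection $X(\A_{k,P})\to X(k_\ell)$ is denoted by $\pr_\ell$.

An Artin representation is a continuous finite-dimensional complex representation $W$ of $G_\Q$. It is \emph{totally odd} if complex conjugation acts as $-1$. We let $P(W)$ be the set of primes at which $W$ is unramified and Frobenius has a nonzero fixed vector.

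If a finite group $\Gamma$ acts on a multiplicative abelian group and $\theta=\sum\theta_\sigma\sigma\in\Z[\Gamma]$, we write $u^\theta=\prod\sigma(u)^{\theta_\sigma}$.

\section{Obstructions at a Set of Primes}

\subsection{Descent Obstructions}

\begin{defn}
Let $X$ be a $k$-variety and $Y\to X$ a torsor under a finite \'etale $k$-group $G$. A point $x\in X(\A_{k,P})$ \emph{survives $Y$ at $P$} if the family of fibers $([Y_{x_v}])_{v\mid P}$ lies in the image of
\[
H^1(k,G)\longrightarrow\prod_{v\mid P}H^1(k_v,G).
\]
We let $X[P]^{\ab}$ be the set of points surviving all torsors with $G(\bar k)$ abelian, and $X[P]^{\met}$ the set of points surviving all torsors with $G(\bar k)$ metabelian. If we allow only groups of $\ell$-power order, we get larger sets $X[P]^{\ab,\ell}$ and $X[P]^{\met,\ell}$.
\end{defn}

\begin{lemma}\label{lemma:basechange}
Let $K/k$ be a finite extension and $\omega$ one of these four obstructions. The natural map sends $X[P]^\omega$ into $X_K[P]^\omega$.
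\end{lemma}

\begin{proof}
Compare \cite[\S5]{Sto}. Let $Y\to X_K$ be a $G$-torsor. Its Weil restriction along $X_K\to X$ is a torsor under $G'=R_{K/k}G$, and $G'(\bar k)$ is a power of $G(\bar k)$. Shapiro's lemma gives compatible bijections $H^1(k,G')=H^1(K,G)$ and $H^1(k_v,G')=\prod_{w\mid v}H^1(K_w,G)$. These match the fibers of the two torsors, so a point surviving the Weil restriction survives $Y$.
\end{proof}

\subsection{The Brauer Obstruction}

\begin{defn}
Let $\Br_P(X)$ be the kernel of $\Br(X)\to\prod_{v\nmid P}\Br(X_{k_v})$. For $B\subseteq\Br_P(X)$, put
\[
X[P]^B=\Big\{x\in X(\A_{k,P}) : \sum_{v\mid P}\inv_v\beta(x_v)=0\text{ for all }\beta\in B\Big\}.
\]
When $B=\Br_P(X)$, we write $X[P]^{\Br}$.
\end{defn}

All of these sets contain $X(k)$. Pulling back torsors and Brauer classes shows that $X[P]^\omega$ is functorial in $X$, for $\omega=\Br$ and for the four descent obstructions.

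\begin{rem}\label{rem:compare}
In \cite{CS}, the obstruction set attached to a set of places is obtained by imposing the conditions at \emph{all} places and then projecting. For finite abelian descent and for the Brauer group, that projection is contained in $X[P]^{\ab}$ and $X[P]^{\Br}$, respectively. A point of our sets need not extend to an adelic point at all.
\end{rem}

\section{Statements of Results}\label{sec:results}

\begin{defn}\label{defn:sufficient}
Let $\omega\in\{\ab,\met,\Br\}$. We say that $P$ is \emph{sufficient for $\omega$ over $k$} if every $k$-variety has a finite affine open cover whose members $U$ satisfy $U[P]^\omega=U(k)$.
\end{defn}

\begin{quest}\label{quest}
Which sets of primes are sufficient?
\end{quest}

Our first answer concerns the obstructions of \cite[Theorem 3.3]{CS}.

\begin{thm}\label{thm:ab}
Suppose that $P(W)\setminus P$ is finite for some nonzero totally odd Artin representation $W$. Then every variety over every number field $k$ has a finite affine open cover whose members $U$ satisfy
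\[
U[P]^{\ab}=U[P]^{\Br}=U(k).
\]
Moreover, there is an integer $r$ such that for each member $U$ and each $\ell\in P$ there is a subgroup $B_\ell\subseteq\Br_P(U)$, isomorphic to a quotient of $(\Q_\ell/\Z_\ell)^r$, with
\[
\pr_\ell\big(U[P]^{\ab,\ell}\big)=\pr_\ell\big(U[P]^{B_\ell}\big)=U(k).
\]
\end{thm}

The hypothesis holds when $P$ is the set of all primes, so by Remark \ref{rem:compare} the theorem contains \cite[Conjecture 3.4]{CS}. If $q$ is an odd prime, a faithful character $W$ of $\Gal(\Q(\mu_q)/\Q)$ is totally odd, and $P(W)$ consists of the primes $p\equiv1\pmod q$. This set has density $1/(q-1)$, and Corollary \ref{cor:intro} follows.

\begin{thm}\label{thm:met}
Suppose that $P$ contains all but finitely many of the primes that split completely in some number field $M$. Then every variety over every number field $k$ has a finite affine open cover whose members $U$ satisfy
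\[
U[P]^{\met}=U(k)\qquad\text{and}\qquad\pr_\ell\big(U[P]^{\met,\ell}\big)=U(k)\ \text{ for all }\ell\in P.
\]
\end{thm}

In the opposite direction we prove the following.

\begin{thm}\label{thm:converse}
Suppose that $P(W)\setminus P$ has positive upper density for every nonzero Artin representation $W$. Then $U[P]^{\ab}\cap U[P]^{\Br}$ is uncountable for every number field $k$ and every nonempty open $U\subseteq\PP^1_k$. In particular, $P$ is sufficient neither for $\ab$ nor for $\Br$.
\end{thm}

Each $P(W)$ has positive density, so this applies to all sets $P$ of density zero.

\begin{rem}
We do not answer Question \ref{quest} completely. We do not know whether every set of positive density is sufficient for metabelian descent, nor whether ``totally odd'' can be dropped from Theorem \ref{thm:ab}. Also, our covers depend on $k$ and $P$. We do not prove \cite[Conjecture 7.2]{CS}, which concerns the fixed curve $\PP^1\setminus\{0,1,\infty\}$.
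\end{rem}

\part{Main Results via Norms}\label{part:main}

\section{General Setup}

\subsection{Reduction to the Line}

As in \cite[\S4]{CS}, it is enough to find one good open subset of the line.

\begin{lemma}\label{lemma:cover}
Suppose that a nonempty open $U\subseteq\A^1_k$ has the properties required of the members of the cover in Theorem \ref{thm:ab}, or in Theorem \ref{thm:met}. Then that theorem holds for all $k$-varieties.
\end{lemma}

\begin{proof}
We may assume that the variety $X$ is closed in $\A^d_k$. For $b\in\Z$, let $X_b\subseteq X$ be the open set on which all the translated coordinates $\pi_i=x_i+b$ lie in $U$. Each point of $X$ lies in $X_b$ for all but finitely many $b$, so finitely many $X_b$ cover $X$.

The map $(\pi_i)\colon X_b\to U^d$ is a closed immersion. Hence $X_b$ is affine, and a point of $X_b$ with values in $\A_{k,P}$ or $k_\ell$ is rational as soon as its images under all $\pi_i$ are. The result follows by functoriality. For the subgroup of $\Br_P(X_b)$ we take $\sum_i\pi_i^*B_\ell$.
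\end{proof}

\subsection{Killing Places}

Let $E/\Q$ be a finite Galois extension with group $\Gamma$. For a place $w$ of $E$, let $N_w\in\Z[\Gamma]$ be the sum of the elements of its decomposition group $D_w$.

\begin{defn}
An element $\theta\in\Z[\Gamma]$ \emph{kills} a place $p\le\infty$ of $\Q$ if $N_w\theta=0$ for all $w\mid p$.
\end{defn}

Since $D_w$ preserves $|\cdot|_w$, we then have
\begin{equation}\label{eq:kill}
|u^\theta|_w=1\qquad\text{for all }u\in E^\times\text{ and }w\mid p.
\end{equation}

\begin{lemma}\label{lemma:theta}
Let $W\neq0$ be a totally odd Artin representation and $S$ a finite set of primes. There are $E$ and a nonzero $\theta\in\Z[\Gamma]$ that kills $\infty$, all primes in $S$, and all primes outside $P(W)$. If $\dim W=1$, we may arrange that every prime not killed by $\theta$ splits completely in $E$.
\end{lemma}

\begin{proof}
Let $E_0$ be the field cut out by $W$, and enlarge $S$ to contain the primes ramified in $E_0$. Choose an odd prime $q\nmid[E_0:\Q]$. No prime splits completely in the cyclotomic $\Z_q$-extension of $\Q$, so it has a finite layer $E_1$ in which no prime of $S$ splits completely. Let $\chi$ be a faithful character of $\Gal(E_1/\Q)$. Put $E=E_0E_1$, and let $W'$ be an irreducible constituent of $W\otimes\chi$.

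The two factors of $\Gamma=\Gal(E_0/\Q)\times\Gal(E_1/\Q)$ have coprime orders. Every subgroup is thus a product $D=D_0\times D_1$, and $(W\otimes\chi)^D=W^{D_0}\otimes\chi^{D_1}$. It follows that $(W')^{D_w}=0$ above each place that we want to kill.

Let $\theta\in\Z[\Gamma]$ be a positive multiple of the sum of the central idempotents belonging to the Galois conjugates of $W'$. Conjugate representations have spaces of $D_w$-invariants of equal dimension. So if $(W')^{D_w}=0$, then $N_w\theta$ acts as zero on every irreducible representation and is zero. If $\dim W=1$, then $W'$ is a faithful character of $\Gamma$, and $(W')^{D_w}=0$ whenever $D_w\neq1$.
\end{proof}

\section{A Criterion for Rationality}\label{sec:criterion}

In this section we fix $E$, a nonzero $\theta\in\Z[\Gamma]$ that kills $\infty$, and a nonconstant function $\phi\in\Q(t)$. We use them to construct an open subset of the line, together with a test for one of its points to be rational.

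Let $\Omega$ be an algebraically closed field of characteristic zero. The group ring $\Z[\Omega]$ of its additive group is a domain, because that group is torsion-free. We regard the divisor of $F\in\Omega(t)^\times$ on the affine line as an element $\dv F\in\Z[\Omega]$. It vanishes only for constant $F$, and $\dv F(t-a)=[a]\cdot\dv F$.

\begin{constr}\label{constr}
Choose a primitive element $\alpha$ of $E$, and put
\[
g(t)=\phi(t-\alpha)^\theta=\prod_{\sigma\in\Gamma}\phi(t-\sigma\alpha)^{\theta_\sigma}\in E(t).
\]
This is nonconstant, as $\dv g=(\sum_\sigma\theta_\sigma[\sigma\alpha])\cdot\dv\phi\ne0$. Choose a nonzero $z\in\Q[t]$ such that $\phi(t-\alpha)$ is a unit of $E[t,1/z]$, and a basis $\lambda_1,\dots,\lambda_n$ of $k/\Q$. Let the indices $i,j$ range over the integers with
\[
1\le i\le n,\qquad 0\le j\le 12n\deg g.
\]
Let $U\subseteq\A^1_k$ be the open set on which all $z(\lambda_ix+j)$ are invertible. Put $K=k\otimes E$. Then
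\[
f_{ij}(x)=\phi(\lambda_ix+j-\alpha)
\]
is a unit on $U_K$. For a $\Q$-algebra $R$ and $x\in U(k\otimes R)$, we set
\[
y_{ij}(x)=N_{K\otimes R/E\otimes R}\big(f_{ij}(x)\big)\in(E\otimes R)^\times .
\]
The group $\Gamma$ acts through the factor $E$, and $y_{ij}(x)^\theta$ is the norm of $g(\lambda_ix+j)$.
\end{constr}

\subsection{The Norms Determine the Point}

The proof of the next lemma adapts an argument of Beukers and Smyth \cite{BS}.

\begin{lemma}\label{lemma:roots}
Let $F\in\Omega(t)$ satisfy $F(\infty)=1$. If $F(j)$ is a root of unity for more than $6\deg F$ rational numbers $j$, then $F=1$.
\end{lemma}

\begin{proof}
Take $6\deg F+1$ such numbers $j$, and let $\mu_N$ be the group generated by the values $F(j)$. For an automorphism $\tau$ of $\Omega$, let $F^\tau$ be obtained by applying $\tau$ to the coefficients. Then $F^\tau(j)=\tau(F(j))$.

Suppose that $4\mid N$. Since $1+N/2$ is prime to $N$, some $\tau$ acts on $\mu_N$ by $\zeta\mapsto\zeta^{1+N/2}=\pm\zeta$. The function $(F^\tau)^2-F^2$ has degree at most $4\deg F$ and vanishes at every $j$, so it is zero. Thus $F^\tau=\pm F$, and the value at $\infty$ gives $F^\tau=F$. Hence $\tau$ fixes $\mu_N$. This is absurd, because $\tau$ sends a generator to its negative.

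So $4\nmid N$, and the squares in $\mu_N$ form a group of odd order. Choose $\tau$ acting on that group by squaring. The function $(F^\tau)^2-F^4$ has degree at most $6\deg F$ and vanishes at every $j$, so it is zero. Therefore $2\deg F=4\deg F$, and $F$ is constant.
\end{proof}

\begin{prop}\label{prop:rigid}
\leavevmode
\begin{enumerate}
\item If $x,x'\in U(k\otimes\Omega)$ and all $y_{ij}(x)^\theta/y_{ij}(x')^\theta$ have finite order, then $x=x'$.
\item If $x\in U(k_\ell)$ and each $y_{ij}(x)^\theta$ has a positive power in $E^\times$, then $x\in U(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $i$ and an embedding $E\subseteq\Omega$. Under $k\otimes\Omega\cong\Omega^n$, write $\lambda_ix=(a_1,\dots,a_n)$ and $\lambda_ix'=(a'_1,\dots,a'_n)$. Put
\[
F(t)=\prod_{s=1}^n\frac{g(t+a_s)}{g(t+a'_s)}.
\]
Then $F(\infty)=1$ and $\deg F\le2n\deg g$. The value $F(j)$ is the image of $y_{ij}(x)^\theta/y_{ij}(x')^\theta$ under $E\otimes\Omega\to\Omega$, so it is a root of unity. Lemma \ref{lemma:roots} gives $F=1$, whence
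\[
\dv g\cdot\sum_{s}\big([-a_s]-[-a'_s]\big)=0\quad\text{in }\Z[\Omega].
\]
The $a'_s$ are therefore a permutation of the $a_s$. In particular $\lambda_i(x-x')$ has trace zero. This holds for every $i$, and the trace form is nondegenerate, so $x=x'$.

(2) Take $\Omega=\overline{\Q}_\ell$, and let $\tau$ be any automorphism of the abstract field $\Omega$. For $x'=(1\otimes\tau)x$ we have $y_{ij}(x')^\theta=(1\otimes\tau)(y_{ij}(x)^\theta)$. Since $1\otimes\tau$ fixes $E$, part (1) applies and gives $x'=x$. The fixed field of all such $\tau$ is $\Q$, so $x\in k$.
\end{proof}

\subsection{An $\ell$-adic Logarithm}

Let $h$ be the class number of $E$, and fix a prime $\ell$. The logarithm on $(\Oc_E\otimes_\Z\Z_\ell)^\times$ has the torsion subgroup as its kernel. Its image $\Lambda_\ell$ is a free $\Z_\ell$-module of rank $[E:\Q]$. Given an idele $y$ of $E$, choose $b\in E^\times$ generating the fractional ideal of $y^h$, and put
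\[
L_\ell(y)=\log\big((y_\ell^h/b)^\theta\big)\in\Lambda_\ell .
\]

\begin{lemma}\label{lemma:log}
The map $L_\ell$ is a well-defined continuous homomorphism. It vanishes on $E^\times$, on the product of the groups $\Oc_w^\times$ over the finite places $w\nmid\ell$, and on $E_w^\times$ whenever $w$ lies above a place $p\neq\ell$ killed by $\theta$.
\end{lemma}

\begin{proof}
If $u\in\Oc_E^\times$, then $u^\theta$ has absolute value $1$ everywhere, by \eqref{eq:kill} at $\infty$. It is thus a root of unity, and $L_\ell(y)$ does not depend on $b$. Additivity follows. If $y$ is a unit at all finite places, we can take $b=1$. This gives continuity, the assertion on units, and the assertion for archimedean $w$. If $y\in E^\times$, we take $b=y^h$.

Finally let $y\in E_w^\times$, where $w$ lies above a killed prime $p\ne\ell$. Then $y_\ell=1$ and $b$ is a unit away from $p$. By \eqref{eq:kill} at $p$ and at $\infty$, the element $b^\theta$ is a root of unity.
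\end{proof}

We regard an element of $\A_{E,P}^\times$ as an idele with component $1$ at all $w\nmid P$.

\begin{prop}\label{prop:criterion}
Let $x\in U(\A_{k,P})$. If $\ell\in P$ and $L_\ell(y_{ij}(x))=0$ for all $i,j$, then $x_\ell\in U(k)$. If this holds for every $\ell\in P$, then $x\in U(k)$.
\end{prop}

\begin{proof}
Let $b_{ij}$ generate the ideal of $y_{ij}(x)^h$. It does not depend on $\ell$. The hypothesis says that $y_{ij}(x_\ell)^{h\theta}/b_{ij}^\theta$ has finite order. By Proposition \ref{prop:rigid}(2), the point $x_\ell$ equals some $a_\ell\in U(k)$, and then $y_{ij}(a_\ell)^{h\theta}/b_{ij}^\theta$ is a root of unity in $E$. If the same is true for a second prime $\ell'$, all $y_{ij}(a_\ell)^\theta/y_{ij}(a_{\ell'})^\theta$ have finite order. So $a_\ell=a_{\ell'}$ by Proposition \ref{prop:rigid}(1).
\end{proof}

Descent will supply the hypothesis of Proposition \ref{prop:criterion} through the following lemma.

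\begin{lemma}\label{lemma:kummer}
Let $x\in U(\A_{k,P})$ and $\ell\in P$, and fix $i,j$. Suppose that for every $r\geq1$ there is $c\in K^\times$ such that:
\begin{enumerate}
\item $f_{ij}(x_p)/c$ is an $\ell^r$-th power in $K_p$ for all $p\in P$;
\item if a prime $p\notin P$ is not killed by $\theta$, the valuations of $c$ at all places above $p$ are divisible by $\ell^r$.
\end{enumerate}
Then $L_\ell(y_{ij}(x))=0$.
\end{lemma}

\begin{proof}
Consider the idele $u=y_{ij}(x)/N_{K/E}(c)$. By Lemma \ref{lemma:log}, we have $L_\ell(y_{ij}(x))=\sum_wL_\ell(u_w)$, and this sum is finite. If $w\mid P$, then $u_w$ is an $\ell^r$-th power. If $w\nmid P$ lies above a killed place, then $L_\ell(u_w)=0$. At the remaining places, $w\nmid\ell$ and $u_w$ is a unit times an $\ell^r$-th power. So every term lies in $\ell^r\Lambda_\ell$. Now let $r$ tend to infinity.
\end{proof}

\section{Abelian Descent and the Brauer Group}

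\begin{proof}[Proof of Theorem \ref{thm:ab}]
Apply Lemma \ref{lemma:theta} with $S=P(W)\setminus P$. We obtain $E$ and a nonzero $\theta$ killing every place outside $P$. Let $U$ be given by Construction \ref{constr} with $\phi=t$. By Lemma \ref{lemma:cover} and Proposition \ref{prop:criterion}, it is enough to construct $B_\ell$ for each $\ell\in P$, and to show that $L_\ell(y_{ij}(x))=0$ whenever $x$ lies in $U[P]^{\ab,\ell}$ or $U[P]^{B_\ell}$.

Let $x\in U[P]^{\ab,\ell}$. By Lemma \ref{lemma:basechange}, over each factor of $K$ the point $x$ survives the $\mu_{\ell^r}$-torsor of $\ell^r$-th roots of $f_{ij}$. By Kummer theory this is condition (1) of Lemma \ref{lemma:kummer}. Condition (2) is empty. Hence $L_\ell(y_{ij}(x))=0$.

Now let $\psi\colon\Lambda_\ell\to\Q_\ell/\Z_\ell$ be $\Z_\ell$-linear. Then $\psi\circ L_\ell$ is an idele class character of finite order, and class field theory identifies it with an element $\chi_\psi\in H^1(E,\Q/\Z)$. By Lemma \ref{lemma:log}, $\chi_\psi$ is locally trivial at all $w\nmid P$. Restrict it to $K$, form the cyclic algebra with $f_{ij}$, and put
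\[
\beta_{ij}(\psi)=\cores_{U_K/U}(\chi_\psi,f_{ij})\in\Br(U).
\]
Corestriction commutes with base change, so $\beta_{ij}(\psi)\in\Br_P(U)$. Let $B_\ell$ be generated by these classes. As $\beta_{ij}$ is additive in $\psi$, the group $B_\ell$ is a quotient of $(\Q_\ell/\Z_\ell)^r$ with $r=[E:\Q]\,n(12n\deg g+1)$.

For local fields, corestriction preserves invariants, and restriction of characters corresponds to composition with the norm. So for $x\in U(\A_{k,P})$ we have, up to a sign depending only on conventions,
\[
\sum_{v\mid P}\inv_v\beta_{ij}(\psi)(x_v)=\psi\big(L_\ell(y_{ij}(x))\big).
\]
If $x\in U[P]^{B_\ell}$, the right side vanishes for all $\psi$, and so $L_\ell(y_{ij}(x))=0$.
\end{proof}

\section{Metabelian Descent}

Under the hypothesis of Theorem \ref{thm:met}, there may be no $\theta\neq 0$ that kills all places outside $P$. We must then verify condition (2) of Lemma \ref{lemma:kummer} at primes where we are given no local point. We will choose $\phi$ with no local zeros or poles at those primes, and use weights to show that the global Kummer classes cannot ramify there.

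Let $m\in\Z[t]$ be monic and irreducible of degree at least $2$. The polynomial $m(t)m(t+1)$ is separable. Let $D\subset\A^1_\Q$ be its zero locus and $S_0$ the set of primes dividing its discriminant. Put
\[
V=\PP^1_\Q\setminus D,\qquad\phi(t)=m(t)/m(t+1).
\]
Thus $\phi$ is a unit on $V$ with $\phi(\infty)=1$.

Fix a prime $\ell$. Let $\Delta$ be the maximal metabelian pro-$\ell$ quotient of $\pi_1(V_{\overline{\Q}},\infty)$, with the action of $G_\Q$ given by the base point. There is an equivariant isomorphism
\[
\Delta^{\ab}\cong\Big(\bigoplus_{d\in D(\overline{\Q})}\Z_\ell(1)\Big)\Big/\Z_\ell(1),
\]
where $\Z_\ell(1)$ is embedded diagonally. The image $I_d$ of the summand indexed by $d$ is the inertia group of the cusp $d$. Since there are at least three cusps, $I_d\cap I_{d'}=0$ for $d\ne d'$.

\subsection{The Local Argument}

The following is a form of Nakamura's characterization of cuspidal inertia by weights \cite{Nak}. We give the proof to show that the metabelian quotient is enough.

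\begin{lemma}\label{lemma:local}
Let $p\notin S_0\cup\{\ell\}$, and let $F/\Q_p$ be a finite extension with $D(F)=\emptyset$. For every continuous cocycle $\xi\colon G_F\to\Delta$, the induced cocycle with values in $\Delta^{\ab}$ vanishes on the inertia group of $F$.
\end{lemma}

\begin{proof}
Let $\FF_q$ be the residue field of $F$. The scheme $D$ extends to a finite \'etale subscheme of $\PP^1_{\Oc_F}$ disjoint from $\infty$. Let $V_0/\FF_q$ be the special fiber of its complement. By Grothendieck's specialization theorem \cite[XIII]{SGA1}, the geometric pro-$\ell$ fundamental groups of $(V,\infty)$ and $(V_0,\infty)$ are isomorphic, compatibly with $G_F\to G_{\FF_q}$. So $G_F$ acts on $\Delta$ through $G_{\FF_q}$, and $\Pi=\Delta\rtimes G_{\FF_q}$ is a quotient of $\pi_1(V_0)$.

The cocycle $\xi$ defines a homomorphism $G_F\to\Pi$ over $G_{\FF_q}$. Inertia maps into $\Delta$ through its maximal pro-$\ell$ quotient $\Z_\ell(1)$. Let $\gamma\in\Delta$ be the image of a generator, and let $\varphi\in\Pi$ be the image of a lift of arithmetic Frobenius. Then
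\[
\varphi\gamma\varphi^{-1}=\gamma^q.
\]
We have to show that the image $\bar\gamma$ of $\gamma$ in $\Delta^{\ab}$ is zero.

For $r\ge1$, let $\Delta_r$ be the kernel of $\Delta\to\Delta^{\ab}/\ell^r$, and let $H=\Delta_r\langle\gamma\rangle$. This open subgroup is normalized by $\varphi$. The closure of $\langle\varphi\rangle$ maps isomorphically to $G_{\FF_q}\cong\widehat{\Z}$. Hence $H\cdot\overline{\langle\varphi\rangle}$ is an open subgroup of $\Pi$ that meets $\Delta$ in $H$. It defines a geometrically connected finite \'etale cover $V'\to V_0$ over $\FF_q$.

We claim that $H^{\ab}$ is the maximal abelian pro-$\ell$ quotient of the geometric fundamental group of $V'$. Over $\overline{\FF}_q$, the cover $V'\to V_0$ is abelian of $\ell$-power degree. The maximal abelian pro-$\ell$ cover of $V'$ is therefore Galois over $V_0$ with metabelian pro-$\ell$ group. That group is a quotient of $\Delta$, which proves the claim.

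Consequently, the quotient of $H^{\ab}$ by the inertia groups of the cusps of $V'$ is the $\ell$-adic Tate module of the Jacobian of the smooth completion of $V'$. This module is torsion-free, and $\varphi$ acts on it as Frobenius. By Weil's theorem the eigenvalues have absolute value $q^{1/2}$, so $q$ is not one of them. Thus $\gamma$ maps to zero in the Tate module.

It follows that the cyclic group $H/\Delta_r$ is generated by the images of the cuspidal inertia groups of $V'$. The subgroups of a cyclic $\ell$-group are totally ordered, so one of these images is the whole group. Therefore $\bar\gamma\in I_d+\ell^r\Delta^{\ab}$ for some cusp $d$. One cusp $d$ occurs for infinitely many $r$, and then $\bar\gamma\in I_d$.

By Hensel's lemma and the hypothesis $D(F)=\emptyset$, Frobenius sends $d$ to a cusp $d'\neq d$. Hence $q\bar\gamma=\varphi(\bar\gamma)\in I_d\cap I_{d'}=0$, and $\bar\gamma=0$.
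\end{proof}

\subsection{The Global Argument}

We obtain a global cocycle by the compactness argument of Harari and Stix \cite[\S1]{HS}.

\begin{prop}\label{prop:global}
Let $P$ and $M$ be as in Theorem \ref{thm:met}. Let $F$ be a number field and $u\in V_F[P]^{\met,\ell}$. For every $r\geq1$ there is $c\in F^\times$ such that:
\begin{enumerate}
\item $\phi(u_w)/c$ is an $\ell^r$-th power in $F_w$ for all $w\mid P$;
\item $\ell^r$ divides the valuation of $c$ at each finite place $w$ not above $S_0\cup\{\ell\}$ for which $D(F_w)=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\Delta$ is topologically finitely generated, it is the inverse limit of a tower of finite quotients $Q_s$ by characteristic subgroups. We view the $Q_s$ as finite \'etale groups over $\Q$. The base point gives $\pi_1(V)=\pi_1(V_{\overline\Q})\rtimes G_\Q$. Projection to the first factor, followed by the map to $Q_s$, is a cocycle. It defines a $Q_s$-torsor $Y_s\to V$, trivial over $\infty$, and these torsors are compatible.

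Let $\Xi_s$ be the set of continuous cocycles $G_F\to Q_s$ whose class at every $w\mid P$ is that of the fiber of $Y_s$ over $u_w$. It is nonempty by hypothesis.

We show that $\Xi_s$ is finite. Fix $\xi_0\in\Xi_s$. Choose a finite Galois extension $F'/\Q$ containing $F$ and $M$, such that $G_{F'}$ acts trivially on $Q_s$ and $\xi_0$ is trivial on $G_{F'}$. The restriction of any $\xi\in\Xi_s$ to $G_{F'}$ is a homomorphism. On each decomposition group above $P$ it is conjugate to $\xi_0$, hence trivial. The places of $F'$ above $P$ have density one, since they include almost all places above primes that split completely in $F'$. By Chebotarev's theorem, $\xi$ is trivial on $G_{F'}$. So $\xi$ factors through the finite group $\Gal(F'/F)$.

An inverse limit of nonempty finite sets is nonempty. We thus get a continuous cocycle $\xi\colon G_F\to\Delta$ mapping into every $\Xi_s$.

The unit $\phi$ induces an equivariant homomorphism $\kappa\colon\Delta\to\mu_{\ell^r}$, which factors through some $Q_s$. The pushout of $Y_s$ along $\kappa$ is the torsor of $\ell^r$-th roots of $\phi$, because the two agree over $\overline\Q$ and both are trivial over $\infty$. Let $c\in F^\times$ represent the class of $\kappa\circ\xi$ in $H^1(F,\mu_{\ell^r})=F^\times/F^{\times\ell^r}$. Then (1) holds by the definition of $\Xi_s$. For $w$ as in (2), Lemma \ref{lemma:local} shows that $c$ is an $\ell^r$-th power in the maximal unramified extension of $F_w$. This gives (2).
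\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:met}]
We may replace $M$ by its Galois closure. Consider the compact set
\[
C=\{\sigma\in G_{\Q(\sqrt{-1})}:\sigma|_M\ne1\}.
\]
By the Artin--Schreier theorem, $G_{\Q(\sqrt{-1})}$ is torsion-free. The compact set $\{\sigma^f:\sigma\in C,\ 1\le f\le n\}$ therefore misses the identity, and so it misses an open normal subgroup of $G_\Q$. Hence there is a finite Galois extension $M'/\Q$, containing $M(\sqrt{-1})$, such that every element of $C$ has order greater than $n$ in $\Gal(M'/\Q)$.

Let $m$ be the minimal polynomial of an integral primitive element of $M'$, and define $D$, $S_0$, $V$ and $\phi$ as above. The set $S_0$ contains the primes ramified in $M'$. Let $S$ be the union of $S_0$ with the finite set of primes outside $P$ that split completely in $M$. Apply Lemma \ref{lemma:theta} to $S$ and the quadratic character of $\Q(\sqrt{-1})$, obtaining $E$ and $\theta$. Let $U$ be given by Construction \ref{constr}.

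Let $p\notin P$ be a prime not killed by $\theta$. Then $p\notin S$, $p\equiv1\pmod4$, and $p$ splits completely in $E$. In particular $p$ does not split completely in $M$, so its Frobenius elements lie in $C$. Every root of $m$ thus has degree greater than $n$ over $\Q_p$. On the other hand, each completion $K_w$ of $K=k\otimes E$ above $p$ has degree at most $n$ over $\Q_p$. Therefore
\begin{equation}\label{eq:nocusp}
D(K_w)=\emptyset\qquad\text{for all }w\mid p .
\end{equation}

Now let $\ell\in P$ and $x\in U[P]^{\met,\ell}$, and fix $i,j$. For each factor $F$ of $K$, the formula $x\mapsto\lambda_ix+j-\alpha$ defines a morphism $U_F\to V_F$ that pulls $\phi$ back to $f_{ij}$. By Lemma \ref{lemma:basechange} and functoriality, it sends $x$ into $V_F[P]^{\met,\ell}$. Apply Proposition \ref{prop:global} to each factor. In view of \eqref{eq:nocusp}, the resulting $c\in K^\times$ satisfies both conditions of Lemma \ref{lemma:kummer}. Hence $L_\ell(y_{ij}(x))=0$. Proposition \ref{prop:criterion} and Lemma \ref{lemma:cover} finish the proof.
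\end{proof}

\part{The Converse}\label{part:converse}

\section{Failure of the Abelian Obstructions}

In this section $P$ satisfies the hypothesis of Theorem \ref{thm:converse}. For a number field $F$, let $C_F$ be the quotient of $\A_{F,P}^\times$ by the closure of $F^\times$.

\begin{lemma}\label{lemma:exponent}
The group $C_F$ has finite exponent for every number field $F$.
\end{lemma}

\begin{proof}
The image of $\prod_{w\mid P}\Oc_w^\times$ is open of finite index in $C_F$, so $C_F$ is profinite. By class field theory, its finite continuous quotients are the Galois groups of the finite abelian extensions of $F$ in which all $w\nmid P$ split completely. If those places have upper density $\delta>0$, such an extension has degree at most $1/\delta$. In that case $C_F$ is finite.

If $F'/F$ is finite, the composite $C_F\to C_{F'}\to C_F$ of inclusion and norm is the $[F':F]$-th power. We may therefore assume that $F/\Q$ is Galois, with group $\Gamma$. Let $\Phi$ be the set of $\sigma\in\Gamma$ such that the primes outside $P$ with Frobenius conjugate to $\sigma$ have positive upper density. Each of these primes has a place of degree one in the fixed field $F^\sigma$. So $C_{F^\sigma}$ is finite for $\sigma\in\Phi$.

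Let $N_\sigma\in\Z[\Gamma]$ be the sum of the elements of $\langle\sigma\rangle$. As $\Phi$ is stable under conjugation, $\sum_{\sigma\in\Phi}N_\sigma\Q[\Gamma]$ is a two-sided ideal. If it were proper, the complexified quotient would be a nonzero representation $W$ with $W^\sigma=0$ for all $\sigma\in\Phi$. Then $P(W)\setminus P$ would have density zero, contrary to the hypothesis.

So there are $a_\sigma\in\Z[\Gamma]$ and an integer $e_0>0$ with $e_0=\sum_{\sigma\in\Phi}N_\sigma a_\sigma$. The action of $N_\sigma$ on $C_F$ factors through $C_{F^\sigma}$. Hence $C_F$ is killed by $e_0\prod_{\sigma\in\Phi}|C_{F^\sigma}|$.
\end{proof}

To prove Theorem \ref{thm:converse} we may shrink $U$, by functoriality. So let $U=\Spec k[t,1/f]$, with $f$ monic and separable of degree $d\geq1$. Put $A=k[t]/(f)$, let $\alpha\in A$ be the class of $t$, and let $\Oc_p$ be the maximal order of $A_p$. Fix $a\in U(k)$ and define
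\[
\iota\colon U\longrightarrow J=R_{A/k}\mathbb{G}_m,\qquad\iota(x)=\frac{x-\alpha}{a-\alpha}.
\]

\begin{lemma}\label{lemma:weil}
For every $N\geq 1$ there is $b(N)$ such that, for $p>b(N)$, every coset of $\Oc_p^{\times N}$ in $\Oc_p^\times$ meets $\iota(U(k_p))$.
\end{lemma}

\begin{proof}
For large $p$, we have $p\nmid N$, the polynomial $f$ is integral and remains separable modulo each $v\mid p$, and $a-\alpha\in\Oc_p^\times$. Let $\FF_q$ be the residue field of such a place $v$. By Hensel's lemma, it is enough that the invertible elements $x-\alpha$ with $x\in\FF_q$ represent all classes of $(\FF_q[t]/f)^\times$ modulo $N$-th powers.

For a nontrivial character $\eta$ of $(\FF_q[t]/f)^\times$, extended by zero, Weil's bound (see \cite{Kat}) gives $|\sum_{x\in\FF_q}\eta(x-\alpha)|\le(d-1)\sqrt q$. For the trivial character the sum is at least $q-d$. At most $N^d$ characters have order dividing $N$, so orthogonality gives the assertion for large $q$.
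\end{proof}

\begin{prop}\label{prop:fake}
There are uncountably many $x\in U(\A_{k,P})$ with the following property: for every $N\geq1$, there is $c\in A^\times$ such that $\iota(x_p)/c$ is an $N$-th power in $A_p$ for all $p\in P$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:exponent}, there is $e\geq1$ such that all $e$-th powers in $\A_{A,P}^\times$ lie in the closure of $A^\times$. Put $N_s=s!$ and fix $p_0\in P$. Choose finite sets $\Sigma_1\subseteq\Sigma_2\subseteq\cdots$ with union $P$, such that $\Sigma_s$ contains $p_0$ and all primes of $P$ up to $b(eN_s)$.

We construct points $x_p\in U(k_p)$, and elements $c_s\in A^\times$ that are units above $P$, such that
\[
\iota(x_p)\in c_s\,\Oc_p^{\times eN_s}\quad(p\in\Sigma_s),\qquad c_{s+1}/c_s\in A^{\times N_s}.
\]
Start with $c_1=1$. Take for $x_{p_0}$ any point with $\iota(x_{p_0})\in\Oc_{p_0}^{\times e}$. All points near $a$ qualify, so there are uncountably many choices. Take $x_p=a$ for the other $p\in\Sigma_1$.

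Suppose that $c_s$ and the $x_p$ for $p\in\Sigma_s$ are given. For $p\in\Sigma_{s+1}\setminus\Sigma_s$, Lemma \ref{lemma:weil} provides $x_p$ with $\iota(x_p)\in c_s\Oc_p^{\times eN_s}$. For all $p\in\Sigma_{s+1}$, write $\iota(x_p)=c_sw_p^{eN_s}$ with $w_p\in\Oc_p^\times$. Put $w_p=1$ for the other $p\in P$. Since $(w_p^e)_p$ lies in the closure of $A^\times$, there is $u\in A^\times$, a unit above $P$, with $w_p^e/u\in\Oc_p^{\times eN_{s+1}}$ for $p\in\Sigma_{s+1}$. Set $c_{s+1}=c_su^{N_s}$. Then $\iota(x_p)/c_{s+1}=(w_p^e/u)^{N_s}$ for $p\in\Sigma_{s+1}$, which completes the induction.

All $\iota(x_p)$ are units, so $x=(x_p)$ lies in $U(\A_{k,P})$. Given $s$ and $p\in P$, choose $s'\geq s$ with $p\in\Sigma_{s'}$. Both $\iota(x_p)/c_{s'}$ and $c_{s'}/c_s$ are $N_s$-th powers, and hence so is $\iota(x_p)/c_s$. Thus $c=c_s$ works for every $N$ dividing $N_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
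Let $x$ be as in Proposition \ref{prop:fake}.

Let $Y\to U$ be a torsor under a finite abelian $k$-group $G$ killed by $N$. The map $\iota$ identifies the abelianized geometric fundamental group of $U$ with the Tate module of $J$. Hence the class of $Y$ is the sum of a constant class and the pushout, along a $k$-homomorphism $J[N]\to G$, of the pullback of the torsor $N\colon J\to J$. The fiber of that pullback over $x_p$ is the Kummer class of $\iota(x_p)$. These classes all come from one $c\in A^\times$, so $x$ survives $Y$ at $P$.

Now let $\beta\in\Br_P(U)$. By Faddeev's exact sequence \cite[\S1.5]{CTS}, we can write
\[
\beta=\beta(a)+\cores_{U_A/U}(\chi,\iota),
\]
where $\chi\in H^1(A,\Q/\Z)$ is, up to sign, the residue of $\beta$ along $\Spec A$. For $v\nmid P$ the class $\beta$ vanishes on $U_{k_v}$, so both $\beta(a)$ and $\chi$ are locally trivial above $v$. By reciprocity, $\beta(a)$ contributes nothing to $\sum_{v\mid P}\inv_v\beta(x_v)$. Take $c$ as in Proposition \ref{prop:fake}, with $N$ the order of $\chi$. The remaining contribution is
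\[
\sum_{w\mid P}\inv_w(\chi,\iota(x)_w)=\sum_{w\mid P}\inv_w(\chi,c)=\sum_{\text{all }w}\inv_w(\chi,c)=0 ,
\]
where $w$ runs over places of $A$. Hence $x\in U[P]^{\ab}\cap U[P]^{\Br}$.
\end{proof}

\part{Examples}\label{part:examples}

\section{Chebotarev Sets and Progressions}

Let $C\subseteq G_\Q$ be nonempty, open, closed, and stable under conjugation. It is the preimage of a subset of a finite Galois group, so the set of primes with Frobenius in $C$ is defined up to finitely many primes. Let $P_C$ be any such set.

\begin{cor}\label{cor:chebotarev}
Consider the following conditions:
\begin{enumerate}
\item $P_C$ is sufficient for $\ab$ over $k$;
\item $P_C$ is sufficient for $\Br$ over $k$;
\item there is an Artin representation $W\neq0$ with $W^\sigma=0$ for all $\sigma\notin C$.
\end{enumerate}
Each of (1) and (2) implies (3). If $C$ does not contain the complex conjugations, the three conditions are equivalent, and in particular they do not depend on $k$.
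\end{cor}

\begin{proof}
If (3) fails, then for each $W\neq0$ the set of $\sigma\notin C$ with $W^\sigma\ne0$ is open and nonempty. By Chebotarev's theorem $P(W)\setminus P_C$ has positive density, so Theorem \ref{thm:converse} applies. If (3) holds and complex conjugation is not in $C$, then $W$ is totally odd and $P(W)\setminus P_C$ is finite, so Theorem \ref{thm:ab} applies.
\end{proof}

\begin{thm}\label{thm:progressions}
Let $a$ be prime to $N$, and let $\omega\in\{\ab,\Br\}$. The set of primes $p\equiv a\pmod N$ is sufficient for $\omega$ over $k$ if and only if $a\equiv1\pmod N$ and $(\Z/N)^\times$ is cyclic.
\end{thm}

\begin{proof}
If $N\le2$, the set omits at most one prime, and Theorem \ref{thm:ab} applies with any odd character. So let $N\geq3$. Let $\varepsilon\colon G_\Q\to(\Z/N)^\times$ be the cyclotomic character, and apply Corollary \ref{cor:chebotarev} with $C=\varepsilon^{-1}(a)$. Condition (3) forces $1\in C$, so we may assume that $a\equiv1$. A complex conjugation $\rho$ has $\varepsilon(\rho)=-1$, so $\rho\notin C$. If $(\Z/N)^\times$ is cyclic, a faithful character of it satisfies (3).

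Otherwise $(\Z/N)^\times$ has an element $u\neq-1$ of order $2$. Suppose that $W$ satisfies (3), so that $\rho$ acts as $-1$. In a finite quotient of $G_\Q$ through which $W$ and $\varepsilon$ factor, choose $\sigma$ of $2$-power order with $\varepsilon(\sigma)=u$. Take an eigenvalue of $\sigma$ on $W$. It is not $1$, so it has order $2^s$ with $s\geq1$. Then $\sigma^{2^{s-1}}$ has the eigenvalue $-1$, and $\rho\sigma^{2^{s-1}}$ has a nonzero fixed vector. But the image of this element under $\varepsilon$ is $-u$ or $-1$, and neither equals $1$. This contradicts (3).
\end{proof}

For example, the primes $p\equiv1\pmod 9$ are sufficient for abelian descent. The primes $p\equiv1\pmod8$ are not, although they have larger density. They are sufficient for metabelian descent, by Theorem \ref{thm:met} with $M=\Q(\mu_8)$.

\section{Poonen's Threefold}

Let $X$ be the smooth projective threefold of \cite{Poo}, so that $X(k)=\emptyset$ and $X(\A_k)^{\Br}\ne\emptyset$. By Corollary \ref{cor:intro}, the absence of rational points on $X$ is explained on an open cover by finitely many copies of $\Q_\ell/\Z_\ell$. These classes vanish outside a set of primes whose density can be made as small as we like.

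The groups cannot be taken finite, even if all places are used. Indeed, Harari's formal lemma \cite[Corollaire 2.6.1]{Har} implies that if $X$ is smooth, proper and geometrically integral with $X(\A_k)^{\Br}\neq\emptyset$, then $U(\A_k)^B\ne\emptyset$ for every dense open $U\subseteq X$ and every finite subgroup $B\subseteq\Br(U)$; see also \cite[\S13.4]{CTS}.

\end{document}
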